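\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\tT}{\widetilde T}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\relint}{relint}
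\DeclareMathOperator{\Span}{Span}

\begin{document}
\title{Versality for non-normal toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine toric variety over any field, not necessarily normal, and let $R$ be any nonzero character. We construct the miniversal deformation of $X$ in the degrees $-R,-2R,\dots$, and with it a maximal deformation with tangent space $T^1(-R)$. If $X$ is seminormal and $-R$ lies outside its weight cone, the base space has a closed form: it parametrizes monic polynomials in one variable, subject to identities between products and compositions. In contrast to the normal case, these base spaces are arbitrary. Every positively graded algebra of finite type over the prime field occurs for some seminormal Cohen--Macaulay toric fourfold.
\end{abstract}

\maketitle

\section{Introduction}

Toric varieties appear in classification problems as limits of degenerations, and such limits need not be normal. The varieties degenerating to a given one are governed by its versal deformation. Since the torus acts, one may ask for the part of this deformation that belongs to a single character. We construct this part for every affine toric variety and every nonzero character.

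Let $k$ be any field, $M$ a lattice, and $S\subseteq M$ a finitely generated submonoid that generates $M$ as a group. Fix $0\ne R\in M$ and put
\[
X=\Spec k[S],\qquad C=\RR_{\ge0}\cdot S,\qquad P=C^\vee\cap[R=1].
\]
The polyhedron $P$ is non-empty exactly when $-R\notin C$. For normal $S$, primitive $R\in S$ and characteristic zero, Altmann, Constantinescu and Filip build a deformation of $X$ from a graded monoid attached to $P$. They prove that it is maximal with tangent space $T^1_X(-R)$, provided that the submonoids belonging to the compact edges of $P$ are generated in degree one \cite[Theorem~1.1]{ACF}. We remove all of these hypotheses.

The construction is most transparent for seminormal $S$ and $P\neq\emptyset$. Consider the lowest elements of $S$ on the lines parallel to $R$. Their failure to be closed under addition is recorded by a graded monoid $\tT$. Write $t=\chi^R$. A deformation replaces the monomial $t^{\deg\tau}$, for $\tau\in\tT$, by a monic polynomial $f(\tau)$. Non-normality brings in a second kind of parameter. If $F$ is a face of $C$ whose span contains $R$, then the group generated by $S\cap F$ meets $\ZZ R$ in a subgroup of some index $d_F$, and $t^{d_F}$ deforms to a monic polynomial $p_F$. The face also determines a submonoid $\tT_F\subseteq\tT$. The conditions
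\[
f(\tau+\tau')=f(\tau)f(\tau'),\qquad f(\tT_F)\subseteq k[p_F],\qquad p_F\in k[p_G]\quad\text{for }F\subseteq G
\]
define an affine scheme $\cM$ carrying a flat family $\mathcal X$. Passing to a slice $\oM$ for the translations of $t$ gives a Cartesian diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
X\arrow[r,hook]\arrow[d]&\tX\arrow[r,hook]\arrow[d]&\mathcal X\arrow[d]\\
0\arrow[r,hook]&\oM\arrow[r,hook]&\cM .
\end{tikzcd}
\end{equation}

\begin{theorem}\label{thm:A}
Let $P\ne\emptyset$, and assume that $S$ is seminormal or that $R\in S$. Then $\tX\to\oM$ is miniversal for the graded deformations of $X$ in the degrees $-jR$, $j\ge1$. In characteristic zero it is universal.
\end{theorem}

This description fails for general $S$, already for the cusp. We then replace polynomials by Laurent series. Flatness becomes the vanishing of explicit determinants $\Delta_{g,n}$ in the coefficients $u_{ij}$ of these series, see Definition~\ref{def:det}.

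\begin{theorem}\label{thm:B}
For every $S$ and every $R\ne0$, the algebra $H=k[u_{ij}]/(\Delta_{g,n})$ is the base of a miniversal graded deformation of $X$ in the degrees $-jR$, $j\ge1$. If $P\neq\emptyset$, finitely many of the variables and determinants suffice. Setting the minimal generators of $H$ of degree at least two equal to zero yields a maximal deformation with tangent space $T^1_X(-R)$.
\end{theorem}

For normal $X$, every component of the base is the image of an affine space. No structure of this kind survives without normality, and we determine exactly which base spaces occur.

\begin{theorem}\label{thm:C}
A graded $k$-algebra is the miniversal base for some pair $(X,R)$ with $P\ne\emptyset$ if and only if it has the form $k[v_1,\dots,v_q]/I$, where $\deg v_i>0$ and $I$ is generated by homogeneous polynomials of positive degree with integer coefficients. One can always take for $R$ a primitive character and for $X$ a seminormal Cohen--Macaulay fourfold.
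\end{theorem}

The description of versal bases through $P$ begins with Altmann's theorem on isolated Gorenstein singularities \cite{Alt}. It was extended to varieties smooth in codimension two in \cite{AK}, then in \cite{ACF}, and to Gorenstein pairs in \cite{Fil20}. The strongest result so far is due to Filip \cite{Fil26}. For normal $X$ over $\mathbb C$ and primitive $R$, he constructs the universal family in all degrees $-jR$ by means of Gr\"obner bases, and he identifies its components with the maximal lattice-friendly Minkowski decompositions of $P$. In that case Theorem~\ref{thm:A} only gives another description of his family. We use his graded functor. The uniqueness of lifts of the lowest monomials and the product identities between monic polynomials also appear in his paper, and our $\tT$ is modelled on the universal extension of \cite{ACFpoly}.

What is new here is the non-normal case, with the polynomials $p_F$ and Theorem~\ref{thm:C}, and the arbitrary ground field. For non-normal toric varieties of dimension at least two, the only general results we know of are the recent formulas for $T^1_X$ of Egert and S\"u{\ss} \cite{ES}. For monomial curves and $R=1$, Theorem~\ref{thm:B} describes Pinkham's deformation space \cite{Pin}, for which several algorithms exist, see \cite{Ste}. Our normal form imitates the description of pointed curves through the Krichever map, as in \cite{Pol}. Theorem~\ref{thm:C} is a form of Murphy's law \cite{Vak}. Throughout we treat one ray of degrees at a time.

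Section~\ref{sec:prel} fixes the deformation functor. In Sections~\ref{sec:monoid} and~\ref{sec:diagram} we construct the diagram \eqref{eq:diagram} and give examples. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:det} and~\ref{sec:murphy}, respectively.

\section{Preliminaries}\label{sec:prel}

\subsection{The setup}
For a face $F$ of $C$, let $M_F$ be the group generated by $S\cap F$. The monoid $S$ is \emph{seminormal} if $M_F\cap\relint F\subseteq S$ for all $F$. This is equivalent to the seminormality of $k[S]$, see \cite[Section~2]{ES}. We do not require $C$ to be pointed.

A \emph{test ring} is a finite-dimensional $\NN$-graded $k$-algebra $B$ with $B_0=k$. We write $\fm=B_{>0}$ and give $B_j$ the $M$-degree $jR$. A \emph{graded deformation} of $X$ over $B$ is a flat $M$-graded $B$-algebra $A$ with a graded isomorphism $A/\fm A\cong k[S]$. Let $\Def(B)$ be the set of isomorphism classes. For the dual numbers $k[\epsilon_j]$ with $\deg\epsilon_j=j$ we have $\Def(k[\epsilon_j])=T^1_X(-jR)$.

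A \emph{lift} of $s\in S$ is an element $e_s\in A_s$ that reduces to $\chi^s$. By flatness, any choice of lifts is a $B$-basis of $A$. Hence
\begin{equation}\label{eq:piece}
A_s=\bigoplus_{j\ge0,\ s-jR\in S}B_j\,e_{s-jR}.
\end{equation}

Let $H$ be an $\NN$-graded algebra with $H_0=k$ and finite-dimensional graded pieces. A \emph{family} over $H$ is a compatible system of graded deformations over the rings $H/H_{>n}$. It induces maps $\Hom(H,B)\to\Def(B)$, where $\Hom$ denotes graded algebra homomorphisms. The family is \emph{universal} if these maps are bijective. It is \emph{versal} if
\[
\Hom(H,B')\longrightarrow\Hom(H,B)\times_{\Def(B)}\Def(B')
\]
is onto for every surjection $B'\to B$. It suffices to check this for \emph{small extensions}, whose kernel is spanned by one homogeneous element annihilated by $B'_{>0}$. A versal family is \emph{miniversal} if it induces a bijection for every $B=k[\epsilon_j]$. As usual, the base of a miniversal family is unique up to isomorphism.

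\subsection{Deformations inside the torus}
A \emph{model} over $B$ is a $B$-subalgebra of $B[M]$ that is spanned by homogeneous elements $e_s\equiv\chi^s\bmod\fm$, $s\in S$. These elements are units of $B[M]$, and together with the $\chi^m$, $m\notin S$, they form a basis of $B[M]$. In particular a model is a graded deformation.

\begin{lemma}\label{lem:model}
Every graded deformation is isomorphic to a model. Such an isomorphism, given over a quotient of $B$, can be extended over $B$. Every isomorphism of models is induced by a graded automorphism of $B[M]$ that is the identity modulo $\fm$.
\end{lemma}

\begin{proof}
Let $A'$ be the localization of $A$ at all lifts of all elements of $S$. It is graded and flat, with $A'/\fm A'=k[M]$. The map $A\to A'$ of flat modules is injective modulo $\fm$, hence injective. Choose homogeneous elements of $A'$ lifting $\chi^m$, for $m$ in a basis of $M$. They are units and define a map $B[M]\to A'$, which is an isomorphism because it is one modulo $\fm$. Conversely, an isomorphism from $A$ to a model extends to an isomorphism $A'\to B[M]$, so it arises from such a choice. All three assertions follow.
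\end{proof}

Put $K_j=\{s\in S: s-jR\notin S\}$. If $s+s'\in K_j$ with $s,s'\in S$, then $s,s'\in K_j$. A model over $k[\epsilon_j]$ has a unique basis $\chi^s+\epsilon_j\varphi(s)\chi^{s-jR}$ with $\varphi$ supported on $K_j$. Multiplying these elements and applying the lemma gives
\begin{equation}\label{eq:T1}
T^1_X(-jR)=\{\varphi:K_j\to k \ :\ \varphi(s+s')=\varphi(s)+\varphi(s')\text{ if }s+s'\in K_j\}\,\big/\,\Hom_\ZZ(M,k)|_{K_j},
\end{equation}
which is a form of the formula in \cite{ES}.

\subsection{The obstruction map}
Consider a family over $k[v']/J'$, where $v'$ is a finite set of variables, $\mathfrak n=(v')$ and $J'\subseteq\mathfrak n^2$. It has an obstruction map $o:(J'/\mathfrak nJ')^*\to T^2_X$, see \cite[Section~7]{Alt}. A form $\phi$ lies in its kernel if and only if the family extends over the small extension defined by $\phi$. Since $o$ is computed by lifting homogeneous equations and relations, it maps the dual of the degree $n$ part to $T^2_X(-nR)$, and for homogeneous $\phi\in\ker o$ the extension can be chosen graded. Following \cite{ACF}, the family is \emph{maximal} with its tangent space if it extends, graded or not, to no larger formal subscheme of $\Spec k[v']$ at the origin. This means that $o$ is injective.

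\begin{lemma}\label{lem:max}
Let $H=k[v]/J$ be a miniversal base, where the variables $v$ are homogeneous and $J\subseteq(v)^2$. Keep a finite subset $v'$ of the variables and set the others equal to zero. Then the induced family over the quotient $k[v']/J'$ has an injective obstruction map.
\end{lemma}

\begin{proof}
Otherwise $\ker o$ contains a homogeneous $\phi\ne0$, say of degree $n$. Put $B=k[v']/(J'+k[v']_{>n})$, and define $B'$ in the same way with the ideal $\ker(\phi:J'\to k)$ in place of $J'$. The family over $B$ has a graded extension over $B'$, so $H\to B$ lifts to $H\to B'$. The resulting map $k[v]\to B'$ differs from the obvious one, on each variable, by an element annihilated by $B'_{>0}$. The two maps therefore agree on $(v)^2\supseteq J$. Thus $J'$ vanishes in $B'$, contradicting $\phi\neq0$.
\end{proof}

\section{The monoid $\tT$}\label{sec:monoid}

In Sections~\ref{sec:monoid} to~\ref{sec:proof} we assume that $-R\notin C$, and that $S$ is seminormal or $R\in S$. We picture $R$ as pointing upwards.

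\subsection{Vertical faces}
Since $-R\notin C$, for $s\in S$ the set $S\cap(s+\ZZ R)$ has a lowest element $\partial(s)$. We write
\[
s=\partial(s)+\lambda(s)R,\qquad \partial S=\{s\in S:\lambda(s)=0\}.
\]
A face $F$ of $C$ is \emph{vertical} if $R\in\Span F$. In this case $d_F$ denotes the least positive integer with $d_FR\in M_F$. Thus $d_C=1$, and $d_G$ divides $d_F$ if $F\subseteq G$. If $S$ is normal or $R\in S$, then all $d_F$ equal $1$.

\begin{lemma}\label{lem:fibre}
Let $\lambda(s)>0$, and let $F=F(s)$ be the smallest face containing $s$ and $\partial(s)$. Then $F$ is the smallest vertical face containing $s$, and $d_F$ divides $\lambda(s)$. The set $S\cap(s-\NN R)$ consists of the points $\partial(s)+id_FR$ with $0\le i\le\lambda(s)/d_F$, and those with $i>0$ determine the same face $F$.
\end{lemma}

\begin{proof}
The face $F$ is vertical. A vertical face $G=C\cap\Span G$ that contains one point of $C\cap(s+\RR R)$ contains all of them. This proves the assertions on faces, and it shows that the points of $S\cap(s-\NN R)$ differ by multiples of $d_FR$. Conversely, the listed points lie in $S$. This is clear if $R\in S$. If $S$ is seminormal, it holds because the open segment between $\partial(s)$ and $s$ lies in $\relint F$.
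\end{proof}

\subsection{Explicit generators}

\begin{definition}
Let $\tM$ be the abelian group generated by symbols $[b]$, $b\in\partial S$, with the relations $[b]+[b']=[b+b']$ whenever $b+b'\in\partial S$. The monoid $\tT\subseteq\tM$ is generated by the elements
\[
\tau(b,b')=[b]+[b']-[\partial(b+b')],\qquad b,b'\in\partial S .
\]
For a vertical face $F$, the submonoid $\tT_F$ is generated by those with $b,b'\in F$.
\end{definition}

The map $\tM\to M$, $[b]\mapsto b$, sends $\tau\in\tT$ to a multiple $\deg(\tau)R$. We have $\deg\tau(b,b')=\lambda(b+b')$, so only $0\in\tT$ has degree zero. On $\tT_F$ the degree is divisible by $d_F$.

Let $b_1,\dots,b_q$ be those members of a finite generating set of $S$ that lie in $\partial S$. For $\ba\in\NN^q$ put $|\ba|=\sum a_ib_i$ and $\tau(\ba)=\sum a_i[b_i]-[\partial(|\ba|)]$.

\begin{proposition}\label{prop:gen}
The monoid $\tT$ is generated by the finitely many $\tau(\ba)$ for which $\ba$ is componentwise minimal with $|\ba|\notin\partial S$. Those with $|\ba|\in F$ generate $\tT_F$.
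\end{proposition}

\begin{proof}
Summands of elements of $\partial S$ lie in $\partial S$. So every $b\in\partial S$ has the form $|\ba|$, and then $[b]=\sum a_i[b_i]$. Hence each $\tau(b,b')$ is some $\tau(\ba)$. Conversely all $\tau(\ba)$ lie in $\tT$, because
\[
\tau(\ba+\ba')=\tau(\ba)+\tau(\ba')+\tau\big(\partial(|\ba|),\partial(|\ba'|)\big).
\]
If $|\ba|\notin\partial S$, write $\ba=\ba_0+\ba'$ with $\ba_0$ minimal, and choose $\ba_1$ with $|\ba_1|=\partial(|\ba_0|)$. Then $\tau(\ba)=\tau(\ba_0)+\tau(\ba_1+\ba')$, and we conclude by induction on the degree. If $|\ba|\in F$, all these steps take place in $F$. Finiteness is Dickson's lemma.
\end{proof}

\section{The deformation diagram}\label{sec:diagram}

\subsection{The base space}

\begin{definition}\label{def:M}
A point of $\cM$ with values in a $k$-algebra $B$ is a pair $(f,p)$. Here $f:\tT\to(B[t],\cdot)$ is a monoid homomorphism such that $f(\tau)$ is monic of degree $\deg\tau$, and $p$ assigns to each vertical face $F$ a monic $p_F\in B[t]$ of degree $d_F$ with $p_F(0)=0$. We require
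\[
f(\tT_F)\subseteq B[p_F]\qquad\text{and}\qquad p_F\in B[p_G]\quad\text{for }F\subseteq G .
\]
\end{definition}

The ring $B[t]$ is free over $B[p_F]$ with basis $1,t,\dots,t^{d_F-1}$, so these conditions are polynomial equations in the coefficients. By Proposition~\ref{prop:gen}, $\cM$ is an affine scheme of finite type. We grade its coordinate ring by giving degree $j$ to the coefficient of $t^{n-j}$ in a polynomial of degree $n$. The origin is the point $f(\tau)=t^{\deg\tau}$, $p_F=t^{d_F}$. A \emph{graded point} is a graded homomorphism from $k[\cM]$ to a test ring.

The additive group acts on $\cM$ by the \emph{translations}
\[
f(\tau)(t)\mapsto f(\tau)(t+a),\qquad p_F(t)\mapsto p_F(t+a)-p_F(a).
\]
Suppose that one of the $f(\tau)$, or one of the $p_F$ with $d_F\ge2$, has a degree $n$ that is nonzero in $k$. Fix such a polynomial, and define $\oM\subseteq\cM$ by the vanishing of its coefficient of $t^{n-1}$. A translation adds $na$ to this coefficient, so every point of $\cM$ has exactly one translate in $\oM$. If there is no such polynomial, we put $\oM=\cM$. In characteristic zero this happens only when $\cM=\Spec k$.

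\subsection{The total space}
Let $(f,p)\in\cM(B)$. We make $\bigoplus_{b\in\partial S}B[t]\,e_b$ into a $B[t]$-algebra by
\begin{equation}\label{eq:mult}
e_be_{b'}=f\big(\tau(b,b')\big)\,e_{\partial(b+b')}.
\end{equation}
Its unit is $e_0$. It is associative because
$\tau(b,b')+\tau(\partial(b+b'),b'')=[b]+[b']+[b'']-[\partial(b+b'+b'')]$
is symmetric in $b,b',b''$. For $s\in S$ put $q_s=1$ if $\lambda(s)=0$, and $q_s=p_F^{\lambda(s)/d_F}$ with $F=F(s)$ otherwise. Define
\[
A(f,p)=\bigoplus_{s\in S}B\cdot q_se_{\partial(s)} .
\]

\begin{proposition}
The free $B$-module $A(f,p)$ is a finitely generated $B$-subalgebra. At the origin of $\cM$ it equals $k[S]$.
\end{proposition}

\begin{proof}
The product of the basis elements for $s$ and $s'$ is $h\,e_{\partial(s+s')}$, where $h=q_sq_{s'}f(\tau(\partial(s),\partial(s')))$ is monic of degree $\lambda(s+s')$. If this degree is zero, we are done. Otherwise the vertical face $G=F(s+s')$ contains $s$, $s'$, $\partial(s)$, $\partial(s')$, and also $F(s)$, $F(s')$ when these are defined. So all three factors of $h$ lie in $B[p_G]$. By Lemma~\ref{lem:fibre}, $h$ is $q_{s+s'}$ plus a combination of the $q_{s''}$ with $s''\in S$ below $s+s'$. Induction on $\lambda$ now shows that the basis elements belonging to generators of $S$ generate the algebra. At the origin, $t^ie_b\mapsto\chi^{b+iR}$ identifies it with $k[S]$.
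\end{proof}

The tautological point over $B=k[\cM]$ gives the flat family $\mathcal X=\Spec A(f,p)$, and $\tX$ is its restriction to $\oM$. This completes the diagram \eqref{eq:diagram}.

\begin{remark}
Let us recover the theorem of \cite{ACF} from Theorem~\ref{thm:A}. In their setting, denote their monoid by $\tT'$. Its generators $\widetilde\eta_\ZZ(c_1,c_2)$ vanish when they have degree zero \cite[Section~3]{ACF}, so there is a graded surjection $\tT\to\tT'$. Assume $\tT\ne0$. The degree one tangent space of $\cM$ consists of the additive maps $\tT\to k$, so $\tT$ has rank $\dim T^1_X(-R)+1$. By \cite{ACF}, so has $\tT'$. Hence the two monoids differ only by torsion. In characteristic zero a monic polynomial is determined by any of its positive powers, so every $f$ factors through $\tT'$.

Now let $\tT'$ be generated by elements $\tau_0,\dots,\tau_g$ of degree one. Then $f(\tau_i)=t+u_i$, and $\cM$ is the largest closed subscheme of $\Spec k[\tT']\subseteq\mathbb A^{g+1}$ that is invariant under diagonal translations. Thus $\tX\to\oM$ is the family of \cite{ACF}. It is maximal by Lemma~\ref{lem:max}, with no condition on the individual edges.
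\end{remark}

\subsection{Components and examples}
When all $d_F$ equal $1$, the components of the base are easy to list. This applies to every monoid $S$ containing $R$, and it extends the component theorems of \cite{Alt,Fil26}. Call an additive map $\xi:\tT\to\NN$ \emph{irreducible} if it is nonzero and not a sum of two nonzero ones.

\begin{proposition}
Let $k$ be algebraically closed and let all $d_F$ equal $1$. The irreducible components of $\cM$, and hence of $\oM$, correspond to the unordered decompositions $\deg=\xi_1+\dots+\xi_l$ into irreducible maps. The component of $\cM$ is the image of the finite map
\[
\mathbb A^l\to\cM,\qquad f(\tau)=\textstyle\prod_i(t-x_i)^{\xi_i(\tau)} .
\]
\end{proposition}

\begin{proof}
There are finitely many decompositions. Each map is finite, since every $x_i$ is a root of some $f(\tau)$. For a $k$-point $f$, the orders of vanishing at $x\in k$ define an additive map $\xi_x:\tT\to\NN$, and $\sum_x\xi_x=\deg$. Refining this decomposition shows that the images cover $\cM$. If $x_1,\dots,x_l$ are distinct, then the nonzero $\xi_x$ of the image point are the irreducible maps $\xi_i$. Such a point lies in no other image.
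\end{proof}

\begin{example}
Let $S$ consist of the $(c_1,c_2,h)\in\NN^3$ such that $2\mid h$ if $c_1=0$, and $3\mid h$ if $c_2=0$. Take $R=(0,0,1)$. Then $\tT=0$, and the proper vertical faces carry polynomials $p_2,p_3,p_6$ of degrees $2,3,6$. The condition $p_6\in B[p_2]\cap B[p_3]$ is an instance of Ritt's problem on polynomials with two decompositions \cite{Ritt}. In characteristic zero take the slice $p_2=t^2$, and write $p_3=t^3+at^2+bt$ and $p_6=p_3^2+cp_3$. The odd coefficients of $p_6$ are $2a$, $2ab+c$ and $bc$. Hence $\oM=\Spec k[b]$ with $\deg b=2$. The normalization of $X$ is $\mathbb A^3$, and the deformation comes entirely from the identity $(t^3+bt)^2=t^2(t^2+b)^2$.
\end{example}

\begin{example}
Torsion in $\tM$ matters in positive characteristic. Let $S=\{m\in\NN^3: 3\mid m_1+m_2+m_3\}$ and $R=(1,1,1)$. The group $\tM$ is generated by $[(3,0,0)]$ and the three unit steps along the cyclically oriented sides of the triangle $m_1+m_2+m_3=3$. The only relation is $3\delta=0$, where $\delta$ is the sum of these steps. The monoid $\tT$ is generated by three elements $\tau,\tau+\delta,\tau+2\delta$ of degree one. So $\cM$ consists of three monic linear polynomials with $f_1^2=f_2f_3$ and $f_2^2=f_1f_3$. Putting $f_1=t$ and $f_2=t+u$ gives $\oM=\Spec k[u]/(u^2,3u)$.
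\end{example}

\section{Versality of the polynomial family}\label{sec:proof}

Let $A\subseteq B[M]$ be a model. By \eqref{eq:piece}, every $b\in\partial S$ has a unique lift $e_b$. Hence $[b]\mapsto e_b$ defines a homomorphism $e:\tM\to B[M]^*$. The main step is to find one coordinate for each vertical face that serves all vertical lines through its relative interior. In Subsections~\ref{ssec:bottom} and~\ref{ssec:coord} the monoid $S$ is seminormal.

\subsection{Bottom faces}\label{ssec:bottom}
Fix a vertical face $F$ and put $d=d_F$. A proper face $G$ of $F$ is a \emph{bottom face} of $F$ if the inner normal of every facet of $F$ containing $G$ is positive on $R$. Each point of $G$ is then the lowest point of $C$ on its vertical line. In particular $S\cap G\subseteq\partial S$.

Let $F^\vee$ be the dual cone of $F$ in the dual space of $\Span F$. The bottom faces correspond, with inclusions reversed, to the bounded faces of the non-empty pointed polyhedron $F^\vee\cap[R=1]$. The vertices and bounded edges of such a polyhedron form a connected graph. So bottom faces exist, and any two of them are joined by a chain of inclusions between bottom faces.

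For each bottom face $G$ choose $w_G\in S\cap\relint G$ with $w_G+dR\in\relint F$. A large multiple of any element of $S\cap\relint G$ will do. By seminormality $w_G+dR\in S$. Choose a lift $y_G\in A$ of it, and put
\[
\pi_{F,G}=y_G/e_{w_G}\in B[M].
\]

\begin{lemma}\label{lem:connect}
Up to adding an element of $B_d$, the element $\pi_{F,G}$ does not depend on $G$.
\end{lemma}

\begin{proof}
It suffices to compare bottom faces $G\subseteq G'$. Then $w=w_G+w_{G'}$ lies in $\partial S$, and $y_Ge_{w_{G'}}$ and $y_{G'}e_{w_G}$ are two lifts of $w+dR$. By \eqref{eq:piece} and Lemma~\ref{lem:fibre}, their difference lies in $B_de_w$. Divide by $e_w=e_{w_G}e_{w_{G'}}$.
\end{proof}

We let $\pi_F$ be any one of the $\pi_{F,G}$. It is homogeneous and reduces to $\chi^{dR}$.

\subsection{One coordinate for each face}\label{ssec:coord}

\begin{lemma}\label{lem:key}
Let $s=b+idR\in S$ with $b\in\partial S$, $i>0$ and $F(s)=F$. Then $e_b\pi_F^{\,i}\in A$. Consequently every lift of $s$ is $e_b$ times a monic polynomial of degree $i$ in $\pi_F$.
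\end{lemma}

\begin{proof}
Let $x$ be the lowest real point of $F\cap(b+\RR R)$, and let $G$ be the face with $x\in\relint G$. The open segment between $x$ and $s$ lies in $\relint F$. Hence $G$ is a bottom face of $F$. Put $w=iw_G$.

We claim that $b+w\in\partial S$. Suppose that $b'+w\in S$, where $b'=b-jR$ and $j>0$. Then $b'+w\in F$, so $b'\in M_F$. Since $x+w\in G$ is the lowest point of $C$ on its line, $b'$ is not below $x$. If $b'\ne x$, then $b'\in M_F\cap\relint F$. If $b'=x$, then $x+w\in S\cap G$, so $b'\in M_G\cap\relint G$. In both cases $b'\in S$, which contradicts $b\in\partial S$.

Thus $\partial(s+w)=b+w$ and $F(s+w)=F$. By Lemma~\ref{lem:fibre}, adding $w$ is a bijection from $S\cap(s-\NN R)$ to $S\cap(s+w-\NN R)$. So \eqref{eq:piece} gives $A_{s+w}=e_wA_s$. Since $e_w=e_{w_G}^i$, we have
\[
e_w\cdot e_b\pi_{F,G}^{\,i}=e_by_G^{\,i}\in A_{s+w},
\]
and therefore $e_b\pi_{F,G}^{\,i}\in A$. The same holds for all smaller exponents, with the same $G$. Lemma~\ref{lem:connect} now gives $e_b\pi_F^{\,i}\in A$. The last assertion follows from \eqref{eq:piece} and Lemma~\ref{lem:fibre}.
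\end{proof}

\begin{lemma}\label{lem:compose}
If $F\subseteq F'$ are vertical faces, then $\pi_F$ is a monic polynomial of degree $d_F/d_{F'}$ in $\pi_{F'}$.
\end{lemma}

\begin{proof}
Write $\pi_F=y/e_w$, where $w$ lies in a bottom face of $F$. Since $w-\varepsilon R\notin F'$ for all $\varepsilon>0$, some facet $G'$ of $F'$ contains $w$ and has an inner normal that is positive on $R$. It is a bottom face of $F'$. Let $w'$ be the point chosen for it in Subsection~\ref{ssec:bottom}. Then $w+w'\in\partial S$, and $w+w'+d_{F'}R\in\relint F'$. Hence $s=w+w'+d_FR$ has $F(s)=F'$. Apply Lemma~\ref{lem:key} to its lift $ye_{w'}=\pi_Fe_{w+w'}$.
\end{proof}

\subsection{Deformations and their isomorphisms}

\begin{proposition}\label{prop:exist}
Every graded deformation is isomorphic to $A(f,p)$ for a graded point $(f,p)$ of $\cM$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:model} we may start from a model $A$. If $R\in S$, let every $\pi_F$ be one fixed lift of $R$. Then Lemmas~\ref{lem:key} and~\ref{lem:compose} hold trivially. Otherwise $S$ is seminormal, and we use the $\pi_F$ constructed above.

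Put $t=\pi_C$. It reduces to $\chi^R$, so $B[t]\subseteq B[M]$ is a polynomial ring. By Lemma~\ref{lem:compose}, $\pi_F$ is monic of degree $d_F$ in $t$. Removing its constant term gives $p_F$, and $p_F\in B[p_G]$ for $F\subseteq G$. Let $f$ be the restriction of $e$ to $\tT$. If $\lambda(b+b')>0$, then by Lemma~\ref{lem:key}
\[
f(\tau(b,b'))=e_be_{b'}/e_{\partial(b+b')}
\]
lies in $B[p_{F(b+b')}]$ and is monic of degree $\lambda(b+b')$ in $t$. If $b,b'$ lie in a vertical face $F$, then $F(b+b')\subseteq F$, so this polynomial lies in $B[p_F]$. All these elements are homogeneous, so $(f,p)$ is a graded point. Finally, \eqref{eq:mult} holds in $B[M]$, and $q_se_{\partial(s)}$ is a lift of $s$ in $A$ by Lemma~\ref{lem:key}. Hence $A\cong A(f,p)$.
\end{proof}

\begin{proposition}\label{prop:iso}
Two graded points of $\cM$ give isomorphic deformations if and only if they differ by a translation with $a\in B_1$.
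\end{proposition}

\begin{proof}
A translation induces the isomorphism $g(t)e_b\mapsto g(t+a)e_b$. Conversely, let $\theta:A(f,p)\to A(f',p')$ be an isomorphism. By uniqueness of lifts, $\theta(e_b)=e_b$ for $b\in\partial S$. Choose $w\in\partial S$ with $w+R\in S$. One may take $w=0$ if $R\in S$, and $w=w_G$ for a bottom face $G$ of $C$ otherwise. Then $\theta(te_w)=(t+a)e_w$ with $a\in B_1$.

Let $g(t)e_b\in A(f,p)$, where $g=\sum_{i\le n}g_it^i$. By homogeneity its image has the form $h(t)e_b$. Applying $\theta$ to
\[
g(t)e_b\cdot e_w^n=\textstyle\sum_i g_i\,(te_w)^ie_w^{n-i}e_b
\]
gives $h(t)e_be_w^n=g(t+a)e_be_w^n$. The product $e_be_w^n$ is a monic polynomial times $e_{\partial(b+nw)}$, so $h(t)=g(t+a)$. Applied to \eqref{eq:mult}, this shows that $f'$ is the translate of $f$. If $R\in S$, then $p_F=p'_F=t$ for all $F$. Otherwise apply it to $p_Fe_{w_G}$, for a bottom face $G$ of $F$. The image is a lift of $w_G+d_FR$, so $p_F(t+a)-p'_F(t)$ is constant.
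\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:exist} and~\ref{prop:iso}, $\Def(B)$ is the set of graded points of $\cM$ modulo $B_1$. If $\oM$ is defined by the vanishing of a coefficient, it meets each orbit exactly once, so the family is universal.

Otherwise $\oM=\cM$. The family is versal, because translations lift along surjections of test rings. The degrees of all $f(\tau)$, and of all $p_F\neq t$, now vanish in $k$. So translations act trivially on graded points with values in $k[\epsilon_j]$, and the family is miniversal. In characteristic zero this case means $\cM=\Spec k$, and the family is again universal.
\end{proof}

\section{The determinantal equations}\label{sec:det}

\subsection{The base space for an arbitrary monoid}
Now $S$ and $R\neq0$ are arbitrary. Fix generators $s_1,\dots,s_r$ of $S$. For each $s\in S$ fix $\ba(s)\in\NN^r$ with $\sum_i a_i(s)s_i=s$. Let $\mathcal G$ be a finite set of binomials generating the toric ideal of $X\subseteq\mathbb A^r$.

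For $j\ge1$ let $E_j=\{i: s_i-jR\notin S\}$. Choose $E_j^0\subseteq E_j$ such that $(s_i)_{i\in E_j^0}$ is a basis of the span of $(s_i)_{i\in E_j}$ in $M\otimes k$. For $i\in E_j\setminus E_j^0$ we introduce a variable $u_{ij}$ of degree $j$, and for all other pairs we put $u_{ij}=0$. Define
\[
U_i(z)=1+\sum_{j\ge1}u_{ij}z^j,\qquad U^{\ba}=\prod_iU_i^{a_i}.
\]

\begin{definition}\label{def:det}
Let $g=x^{\ba}-x^{\bb}\in\mathcal G$ have degree $s$, and let $n\ge1$ satisfy $s-nR\notin S$. Let $j_1<\dots<j_l$ be the integers $j$ with $0<j<n$ and $s-jR\in S$. Then $\Delta_{g,n}$ is the determinant whose rows are the coefficients of $z^{j_1},\dots,z^{j_l},z^n$ in the series
\[
z^{j_1}U^{\ba(s-j_1R)},\ \ \dots,\ \ z^{j_l}U^{\ba(s-j_lR)},\ \ U^{\ba}-U^{\bb}.
\]
It is homogeneous of degree $n$ and has integer coefficients. We put $H=k[u_{ij}]/(\Delta_{g,n})$.
\end{definition}

Given values $u_{ij}\in B_j$ in a test ring, put $x_i=\chi^{s_i}U_i(\chi^{-R})\in B[M]$.

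\begin{lemma}\label{lem:det}
The subalgebra $A=B[x_1,\dots,x_r]$ is a model if and only if all $\Delta_{g,n}$ vanish.
\end{lemma}

\begin{proof}
Let $V$ be the $B$-span of the elements $e_s=x^{\ba(s)}$. Take $g\in\mathcal G$ of degree $s$, and let $J=\{j\ge1:s-jR\in S\}$. There are unique $\beta_j\in B_j$ such that
\[
\rho=U^{\ba}-U^{\bb}-\textstyle\sum_{j\in J}\beta_jz^jU^{\ba(s-jR)}
\]
contains no $z^j$ with $j\in J$. Its constant term is zero. The upper left $l\times l$ block in Definition~\ref{def:det} is unitriangular. So row operations show that, for $n\notin J$, the coefficient of $z^n$ in $\rho$ is $\Delta_{g,n}$. Thus all determinants vanish if and only if $g(x)\in\fm V$ for all $g\in\mathcal G$.

If $A$ is a model, then $A=V$ and this condition holds. Conversely, if it holds, then $A/\fm A$ is a quotient of $k[S]$. Hence $A=V+\fm A$, and $A=V$ because $\fm$ is nilpotent.
\end{proof}

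We have obtained a family over $H$. Its equations are $x^{\ba}-x^{\bb}=\sum_j\beta_jx^{\ba(s-jR)}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a model $A$, the projection $A\to B[S]$ along the monomials outside $S$ is a graded isomorphism of $B$-modules. So each $s_i$ has a unique lift of the form
\[
x_i=\chi^{s_i}+\textstyle\sum_{j:\,i\in E_j}c_{ij}\chi^{s_i-jR},\qquad c_{ij}\in B_j,
\]
and these lifts generate $A$. Call $A$ \emph{normalized} if $c_{ij}=0$ whenever $i\in E_j^0$. By Lemma~\ref{lem:det}, $\Hom(H,B)$ is the set of normalized models.

Let $B'\to B$ be a small extension with kernel $k\epsilon$, where $\deg\epsilon=j$. Consider a deformation over $B'$ whose restriction is isomorphic to a normalized model $A$. By Lemma~\ref{lem:model} it is isomorphic to a model $A'$ that maps onto $A$. The only coefficients of $A'$ that can violate the normalization are $c_{ij}=\mu_i\epsilon$ with $i\in E_j^0$ and $\mu_i\in k$. Choose $\nu\in\Hom_\ZZ(M,k)$ with $\nu(s_i)=-\mu_i$ for $i\in E^0_j$, and apply the automorphism
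\begin{equation}\label{eq:gauge}
\chi^m\longmapsto\chi^m+\epsilon\,\nu(m)\chi^{m-jR}.
\end{equation}
It adds $\epsilon\nu(s_i)\chi^{s_i-jR}$ to $x_i$. For $i\notin E_j$ this term belongs to the new model and can be dropped. So the new model is normalized, and it still maps onto $A$. This proves versality.

Two isomorphic normalized models over $k[\epsilon_j]$ differ by some \eqref{eq:gauge}. Here $\nu(s_i)=0$ for $i\in E_j^0$, hence for all $i\in E_j$, and the models coincide. Thus the family is miniversal. The assertion on maximality follows from Lemma~\ref{lem:max}.

Finally let $-R\notin C$. Fix finitely many homogeneous generators of the syzygies of $\mathcal G$. Choose $N$ such that $s-nR\notin S$ for $n>N$, whenever $s$ is the degree of one of these syzygies or of an element of $\mathcal G$. Then $T^1_X(-nR)=T^2_X(-nR)=0$ for $n>N$. By miniversality and Lemma~\ref{lem:max}, $H$ has a presentation with generators and relations of degree at most $N$. The natural map
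\[
k[u_{ij}:j\le N]\big/(\Delta_{g,n}:n\le N)\longrightarrow H
\]
is bijective in degrees at most $N$, and both algebras are presented in these degrees. So it is an isomorphism.
\end{proof}

\begin{example}
Let $S=\langle2,3\rangle$ and $R=1$, in characteristic zero. We may take $U_1=1$, $U_2=1+u_4z^4+u_5z^5+u_6z^6+\cdots$ and $N=6$. The only determinant needed is $\pm2u_5$. So $H=k[u_4,u_6]$, the base of the Weierstrass family. Definition~\ref{def:M} would give a point, so the hypothesis of Theorem~\ref{thm:A} cannot be omitted.
\end{example}

\subsection{Degrees with empty polyhedron}
In characteristic zero, the seminormal case left out of Theorem~\ref{thm:A} also has a closed form.

\begin{proposition}
Let $S$ be seminormal, $-R\in C$ and $\operatorname{char}k=0$. Then $H$ is a polynomial ring, possibly in infinitely many variables.
\end{proposition}

\begin{proof}
For $s\in S$ let $d(s)=d_F$, where $F$ is the smallest face containing $s$ and $-R$. For $j>0$ the point $s-jR$ lies in $\relint F$. So it lies in $S$ if and only if $d(s)\mid j$, and then $d(s-jR)=d(s)$. Put $w=-d(0)R\in S$. Since $d(s)$ divides $d(0)$, every non-empty $K_j$ contains $w$.

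By \eqref{eq:T1}, every class in $T^1_X(-jR)$ therefore has a representative $\varphi$ with $\varphi(w)=0$. For $s\in K_j$ and $l=d(0)/d(s)$ we have $l\,(s-d(s)R)=ls+w\in K_j$. Hence $\varphi(s-d(s)R)=\varphi(s)$. This remains true on all of $S$ if we extend $\varphi$ by zero. Choose such functions $\varphi_\alpha$, of degrees $j_\alpha$, representing a basis of $\bigoplus_jT^1_X(-jR)$. Over the truncations of $k[v_\alpha]$, where $\deg v_\alpha=j_\alpha$, put
\[
e_s=\chi^s\exp\big(\textstyle\sum_\alpha\varphi_\alpha(s)\,v_\alpha\chi^{-j_\alpha R}\big).
\]
Let $d=d(s+s')$. Only the $\alpha$ with $d\mid j_\alpha$ contribute to $e_se_{s'}/e_{s+s'}$, and $e_{s+s'}\chi^{-idR}=e_{s+s'-idR}$ for $i\ge0$. So the $e_s$ span a model. Versality gives a map $H\to k[v_\alpha]$ that is bijective on cotangent spaces. As the target is a polynomial ring, it is an isomorphism.
\end{proof}

\section{Realizing a given base space}\label{sec:murphy}

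For monic polynomials of the same degree, write $g\sim h$ if $g-h$ is constant. A \emph{system} consists of unknown monic polynomials $f_1,\dots,f_n$ of positive degrees $m_1,\dots,m_n$, and of conditions
\[
f^{\ba_\alpha}\sim f^{\bb_\alpha},\qquad\alpha=1,\dots,l.
\]
Here $\ba_\alpha,\bb_\alpha\in\NN^n$, and both monomials have the same degree $d_\alpha>0$ in $t$. The solutions form an affine scheme $Y$, graded in the same way as $\cM$. We first express any algebra by a system, and then any system by a monoid.

\subsection{Encoding equations}
As in other proofs of Murphy's law, it is enough to encode addition and multiplication.

\begin{lemma}\label{lem:encode}
Let $Q=k[v_1,\dots,v_q]/I$ be as in Theorem~\ref{thm:C}. There is a system with $m_1=1$ such that $Y\cap\{f_1=t\}\cong\Spec Q$, compatibly with the gradings.
\end{lemma}

\begin{proof}
Let $g,h$ be monomials in the unknowns, which include $t=f_1$. We can impose $g=h$ by the condition $tg\sim th$. If $\deg g=m\geq2$, the condition $tg'\sim g$ determines a new unknown $g'$ of degree $m-1$ uniquely, and it puts no constraint on $g$. By iteration we can adjoin, for $1\le i\le m$, the polynomial part $g^{[i]}$ of $g/t^{m-i}$.

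Represent a quantity $x$ of degree $m$ by the unknown $\langle x\rangle=t^m+x$. This shape is enforced by $\langle x\rangle\sim t^m$. If $x,y,w$ have degree $m$, then
\[
w=x+y\iff\langle w\rangle=\big(\langle x\rangle\langle y\rangle\big)^{[m]}.
\]
If $w$ has degree $m=\deg x+\deg y$, put $g=\langle x\rangle\langle y\rangle$. Then $tg^{[m-1]}=g-xy$, and so $\big(tg^{[m-1]}\langle w\rangle\big)^{[m]}=g-xy+w$. Hence
\[
w=xy\iff\big(tg^{[m-1]}\langle w\rangle\big)^{[m]}=g .
\]
These equivalences hold over every $k$-algebra. Write each generator of $I$ as an equality between two sums of monomials of the same degree $m$, an empty sum being represented by $t^m$. Start from $\langle v_1\rangle,\dots,\langle v_q\rangle$, compute both sides step by step, and equate the results. The coefficients of all auxiliary unknowns are homogeneous polynomials in the $v_i$, and the remaining conditions generate $I$.
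\end{proof}

\subsection{The fourfold}

\begin{proposition}\label{prop:fourfold}
For every system there are a seminormal monoid $S\subseteq\ZZ^4$ and a primitive $R$ with $P\ne\emptyset$ such that $k[S]$ is Cohen--Macaulay and the following holds. The monoid $\tT$ is free on elements $\tau_1,\dots,\tau_n$ of degrees $m_1,\dots,m_n$, and $f_i=f(\tau_i)$ defines an isomorphism $\cM\cong Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: a polygon with convex functions.} Write $x^+=\max(x,0)$. On the interval $[0,4l+4]$ define
\begin{align*}
g_0(x)&=\textstyle\sum_\alpha\big((x-4\alpha)^++(x-4\alpha-3)^+\big),\\
g_i(x)&=\textstyle\sum_\alpha\big(a_{\alpha i}(x-4\alpha-1)^++b_{\alpha i}(x-4\alpha-2)^+\big),\qquad i=1,\dots,n.
\end{align*}
Let $\kappa$ be an integer larger than all values of these functions. Consider the lattice polygon
\[
\Pi=\{(x,y): 0\le x\le4l+4,\ \ g_0(x)\le y\le(n+1)\kappa\}.
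\]
Its lower edges $\Pi_\alpha$ over the intervals $[4\alpha,4\alpha+3]$ are pairwise disjoint. The graphs $\Gamma_i$ of $g_i+i\kappa$, for $0\le i\le n$, lie strictly one above the other in $\Pi$.

Let $D$ and $D_\alpha$ be the cones over $\Pi\times\{1\}$ and $\Pi_\alpha\times\{1\}$ in $\RR^3$, with coordinates $(x,y,z)$. For $1\le i\le n$ extend the convex function $\max(g_i(x),\,y-i\kappa)$ homogeneously to a function $\eta_i$ on $D$. It is integral on lattice points. Put $\eta=\sum m_i\eta_i$. On $D_\alpha$ we have, up to an integral linear map,
\begin{equation}\label{eq:edge}
(\eta_1,\dots,\eta_n)=\big(x-(4\alpha+1)z\big)^+\ba_\alpha+\big(x-(4\alpha+2)z\big)^+\bb_\alpha .
\end{equation}
So on $D_\alpha\cap\ZZ^3$ the function $\eta$ is congruent modulo $d_\alpha$ to an integral linear form $\mu_\alpha$.

\smallskip
\emph{Step 2: the monoid.} Choose an integer $\kappa'$ larger than all values of $\eta$ on $\Pi\times\{1\}$, and put
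\[
C=\{(c,h)\in D\times\RR:\eta(c)\le h\le\kappa'z\},\qquad R=(0,0,0,1).
\]
The facets $F_\alpha$ of $C$ over the $D_\alpha$ meet pairwise only in $0$. Let $M_\alpha\subseteq\ZZ^4\cap\Span F_\alpha$ be the sublattice given by $h\equiv\mu_\alpha(c)\bmod d_\alpha$, and define
\[
S=(C\cap\ZZ^4)\setminus\textstyle\bigcup_\alpha(F_\alpha\setminus M_\alpha).
\]
This is a monoid generating $\ZZ^4$. It is finitely generated, since it contains $(\prod d_\alpha)\cdot(C\cap\ZZ^4)$. For a nonzero face $F$ we have $M_F=M_\alpha\cap\Span F$ if $F\subseteq F_\alpha$, and $M_F=\ZZ^4\cap\Span F$ if $F$ lies in no $F_\alpha$. Hence $S$ is seminormal, and for vertical $F$ we get $d_F=d_\alpha$ and $d_F=1$, respectively.

There is an exact sequence of $k[S]$-modules
\[
0\to k[S]\to k[C\cap\ZZ^4]\to\textstyle\bigoplus_\alpha k[F_\alpha\cap\ZZ^4]/k[F_\alpha\cap M_\alpha]\to0 .
\]
Normal affine monoid algebras are Cohen--Macaulay \cite{Hoc}, and the $\alpha$-th quotient is a direct summand of $k[F_\alpha\cap\ZZ^4]$. So at the torus fixed point the middle term has depth $4$, and the right term has depth at least $3$. Therefore $k[S]$ is Cohen--Macaulay.

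\smallskip
\emph{Step 3: computing $\tT$.} We have $\partial S=\{(c,\eta(c)):c\in D\cap\ZZ^3\}$, and we abbreviate $[(c,\eta(c))]$ to $[c]$. Subdivide $\Pi$ into the convex region above $\Gamma_n$ and the trapezoids between $\Gamma_{i-1}$ and $\Gamma_i$ over the intervals $[\nu,\nu+1]$, $\nu\in\ZZ$. On the cone over each cell $\eta$ is linear. So $c\mapsto[c]$ is additive there, and it extends to a homomorphism $\ZZ^3\to\tM$. Call this homomorphism $\psi_{i,\nu}$ for a trapezoid, and $\psi=\psi_{n+1,\nu}$ for the top cell.

The homomorphisms of two adjacent cells agree on the lattice of the plane spanned by their common wall. Let $\ell_{i,\nu}$ be the integral linear form that equals $g_i(x)+i\kappa-y$ for $z=1$ and $\nu\le x\le\nu+1$. It takes the value $1$ on $\omega=(0,-1,0)$. Crossing $\Gamma_i$, we obtain
\[
\psi_{i,\nu}-\psi_{i+1,\nu}=\ell_{i,\nu}\cdot\tau_i,\qquad\text{where }\tau_i=\psi_{i,\nu}(\omega)-\psi_{i+1,\nu}(\omega).
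\]
The element $\tau_i$ does not depend on $\nu$, because $\omega$ lies in all the planes $x=\nu z$. Summing these identities from the top cell downwards gives $[c]=\psi(c)+\sum_i(\eta_i(c)-y+i\kappa z)\tau_i$ for all $c=(x,y,z)\in D\cap\ZZ^3$. Thus
\begin{equation}\label{eq:tau}
[c]+[c']-[c+c']=\textstyle\sum_i\big(\eta_i(c)+\eta_i(c')-\eta_i(c+c')\big)\,\tau_i .
\end{equation}
The coefficients are non-negative by convexity. The pair $c,c'=(0,i\kappa\pm1,1)$ has the $i$-th unit vector as its coefficient vector. So $\tau_1,\dots,\tau_n$ generate $\tT$, and $\deg\tau_i=m_i$. If $\eta$ is additive on a pair $c,c'$, then so is each $\eta_j$. Hence $\eta_j$ defines a homomorphism $\tM\to\ZZ$, and it sends $\tau_i$ to $\delta_{ij}$. Therefore $\tT=\NN^n$.

\smallskip
\emph{Step 4: computing $\cM$.} By \eqref{eq:edge} and \eqref{eq:tau} we have $\tT_{F_\alpha}\subseteq\NN\ba_\alpha+\NN\bb_\alpha$. The lattice points of $\Pi_\alpha$ over $4\alpha$ and $4\alpha+2$ yield $\ba_\alpha$, and those over $4\alpha+1$ and $4\alpha+3$ yield $\bb_\alpha$. So equality holds. The condition of Definition~\ref{def:M} for $F_\alpha$ thus says $f^{\ba_\alpha}\sim p_{F_\alpha}\sim f^{\bb_\alpha}$. It determines $p_{F_\alpha}$ and imposes the $\alpha$-th condition of the system. For a vertical face $F\subseteq F_\alpha$ we must have $p_F=p_{F_\alpha}$, and for the remaining vertical faces $p_F=t$. Neither kind imposes anything further, so $\cM\cong Y$.
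\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, every miniversal base with $P\ne\emptyset$ has the stated form. Conversely, given $Q$, apply Proposition~\ref{prop:fourfold} to the system of Lemma~\ref{lem:encode}. Since $\deg\tau_1=1$, we may define $\oM$ by $f_1=t$ in any characteristic. Then $\oM\cong\Spec Q$, and this is the miniversal base by Theorem~\ref{thm:A}.
\end{proof}

\end{document}
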